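\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\name}[1]{{\bf #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\ssq}{\subseteq}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\CC}{\mathcal{C}}

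\begin{document}

\title[Rota-Baxter operators on simple VOAs]{A dichotomy for Rota-Baxter operators on simple vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known nontrivial Rota-Baxter operators on simple vertex operator algebras come from continuous symmetries. This paper determines how far this is a general law, for the operators of nonzero weight that are compatible with the invariant bilinear form. It is shown that on a finitely generated simple self-dual vertex operator algebra of CFT-type, such an operator is either induced by a real grading, or else involves a simple vertex algebra without vacuum. The second case does occur: every simple self-dual vertex operator algebra of CFT-type is a tensor factor of another one on which integration against the Euler characteristic is a Rota-Baxter operator induced by no grading. It is also proved that the moonshine module has no nontrivial homogeneous Rota-Baxter operator of nonzero weight.
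\end{abstract}

\subjclass[2020]{17B69, 17B38, 16T30, 20D08}
\keywords{Vertex operator algebra, Rota-Baxter operator, derivation, valuation, quasi-shuffle product, moonshine module}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the origin of Rota-Baxter operators on simple vertex operator algebras (VOAs). We prove a structure theorem that recovers a derivation from such an operator, and we construct a family of simple VOAs which shows that the exception in the theorem is real.

\subsection{Rota-Baxter operators and continuous symmetries}
Following Bai, Guo, Liu and Wang \cite{BGLW}, a \name{Rota-Baxter operator (RBO)} of weight $\la$ on a VOA $V$ is a linear map $P:V\to V$ with
\begin{equation}\label{eq:rb}
Y(Pa,z)Pb=P\big(Y(Pa,z)b+Y(a,z)Pb+\la Y(a,z)b\big),\quad a,b\in V.
\end{equation}
These operators are closely related to the $R$-matrices of Xu \cite{Xu} and to the classical Yang-Baxter equation for VOAs \cite{BGL}. A nonzero weight can be rescaled to $-1$. It is shown in \cite{BGLW} that, when $V$ is of CFT-type, a level preserving RBO of weight $-1$ is the projection attached to a decomposition of $V$ into two subspaces closed under all products. It is deduced there that the rank one Heisenberg VOA and the Virasoro VOAs have only trivial ones.

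This leaves the problem of finding the decompositions. The nontrivial examples on simple VOAs in \cite{BGLW} and in the subsequent work of Liu \cite{Liu1,Liu2} all arise in one way: a torus acts on $V$, and $P$ projects onto the weight spaces that lie in a half-space. One would like to know whether an RBO always conceals such a continuous symmetry, and in particular whether a VOA with $V_1=0$, such as the moonshine module $V^\natural$, can have one at all.

For simple Lie algebras, Belavin and Drinfeld \cite{BD} classified the solutions of the modified Yang-Baxter equation that are compatible with the Killing form. We impose the corresponding condition. Let $V$ be simple, self-dual and of CFT-type, and let $P^*$ denote the adjoint of $P$ for the invariant bilinear form. We call $P$ \name{quasi-triangular} if $P\vac=0$ and both $P$ and $P^*$ are RBOs of weight $-1$ commuting with $L(0)$ and $L(-1)$. The condition $P\vac=0$ is only a normalization, reached by passing to $\Id-P$. These operators correspond to the quasi-triangular decompositions
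$$V=B_+\op H\op B_-,\qquad B_+=P(V),\quad B_-=P^*(V),$$
introduced by Liu \cite{Liu2}; see Proposition~\ref{prop:qt}.

\subsection{The main results}
A quasi-triangular RBO is said to be of \name{finite type} if, for each sign, $V$ is generated by $H\op B_\pm$ and finitely many vectors. This is automatic when $V$ is finitely generated. If moreover $P\neq0$, we show that $H\op B_\pm$ lies in a unique maximal proper $sl_2$-invariant subalgebra $O_\pm$. Its orthogonal complement $R_\pm$ is a nonzero ideal of $B_\pm$.

\begin{mainthm}\label{thm:A}
Let $V$ be a simple self-dual VOA of CFT-type, and let $P\ne0$ be a quasi-triangular RBO of finite type on $V$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] There is a nontrivial grading $V=\bigoplus_{t\in\R}V^t$ such that $P$ is the identity on $V^t$ for $t>0$, is zero on $V^t$ for $t<0$, and restricts to a quasi-triangular RBO on the simple VOA $V^0$.
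\item[(b)] For $R=R_+$ or $R=R_-$, the products of elements of $R$ span $R$, and $R$ has a largest proper submodule $R'$ over $O=R^\perp$. The quotient $R/R'$ is a simple vertex algebra without vacuum.
\end{enumerate}
Conversely, any real grading of $V$ and any quasi-triangular RBO on $V^0$ define a quasi-triangular RBO on $V$ as in {\rm(a)}.
\end{mainthm}

No rationality, unitarity or growth condition is assumed, and no symmetry of $V$ is given in advance. When $B_\pm$ act nilpotently, as they do in a triangular decomposition of a Lie algebra, we obtain a complete classification: the operators correspond bijectively to the gradings of $V$ by totally ordered abelian groups (Theorem~\ref{thm:nil}). Together with the recent theorem of Han \cite{Han}, this shows that a strongly rational VOA has a nonzero operator of this kind if and only if $V_1\neq0$. In weight zero, nilpotency forces $P=0$ (Proposition~\ref{prop:zero}).

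Case (b) has no counterpart among the earlier examples. Our second result shows that it occurs in abundance.

\begin{mainthm}\label{thm:B}
Let $W\ne\C\vac$ be a simple self-dual VOA of CFT-type with central charge $c$. There is a simple self-dual VOA $V$ of CFT-type with central charge $-c$, having $W$ as a tensor factor, and a quasi-triangular RBO $P$ of finite type on $V$ for which $B_+$ and $B_-$ are simple vertex algebras without vacuum. This operator is in case {\rm(b)}, so it is induced by no grading. It commutes with the Virasoro algebra and with an action of $\Aut(W)$ on $V$. If $W_1=0$, then $V_1=0$.
\end{mainthm}

The construction lifts the quasi-shuffle product of free Rota-Baxter algebras \cite{Ca,GK,Ho} to VOAs, by way of Rota's standard algebra \cite{Ro}. The operator $P$ is an integration in the literal sense, with respect to the Euler characteristic \cite{Sc}. The splitting of the functions on the line that we use is the one found in the Delannoy category of Harman, Snowden and Snyder \cite{HSS}, and $V$ may be viewed as a permutation orbifold of $W$ indexed by the real line. For limits of ordinary permutation orbifolds, see \cite{GeK}.

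Taking $W=V^\natural$ in Theorem~\ref{thm:B} gives a Monster-equivariant RBO on a simple VOA without vectors of weight one. For $V^\natural$ itself the answer is the opposite, and here no compatibility with the form is needed.

\begin{mainthm}\label{thm:C}
The only homogeneous RBOs of weight $\la\neq0$ on $V^\natural$ are $0$ and $-\la\Id$.
\end{mainthm}

We do not decide whether case (b) can occur on some other strongly rational VOA, nor whether a simple VOA can have a nonzero RBO of weight zero.

\subsection{Layout of the paper}
In Section~\ref{sec:val}, we show that the modules over a coisotropic subalgebra of $V$ are totally ordered by inclusion, and derive from this a valuation theory for VOAs. In Section~\ref{sec:class}, two opposite valuations are combined into a grading, which leads to Theorem~\ref{thm:A} and to the classification in the nilpotent case. Section~\ref{sec:qs} contains the quasi-shuffle construction and the proof of Theorem~\ref{thm:B}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:moon} by means of Norton's trace formulas.

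\smallskip
\noindent
{\bf Conventions.} The ground field is $\C$. We refer to \cite{FHL,LL} for the basic theory of VOAs. We write $Y(a,z)=\sum_n a_nz^{-n-1}$ and $o(a)=a_{k-1}$ for $a\in V_k$, and extend $o$ linearly. The word homogeneous always refers to the eigenspaces of $L(0)$. A \name{grading} of $V$ by an abelian group $\Delta$ is a decomposition $V=\bigoplus_{\delta\in\Delta}V^\delta$ with $\vac,\om\in V^0$ and $a_nb\in V^{\delta+\epsilon}$ for $a\in V^\delta$, $b\in V^\epsilon$. If $\Delta$ is ordered, then $V^{\ge\delta}$, $V^{>\delta}$, $V^{\le\delta}$ and $V^{<\delta}$ denote the evident partial sums.

\section{Coisotropic subalgebras and valuations}\label{sec:val}

In this section, we multiply subspaces of a simple VOA as one multiplies fractional ideals of a domain. It turns out that a subalgebra containing its orthogonal complement behaves like a valuation ring.

Throughout Sections~\ref{sec:val} and~\ref{sec:class}, $V$ is a simple self-dual VOA of CFT-type. Thus $V=\bigoplus_{n\ge0}V_n$, $V_0=\C\vac$ and $L(1)V_1=0$. By \cite{FHL,Li}, $V$ has a nondegenerate symmetric bilinear form with $(\vac,\vac)=1$ and
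\begin{equation}\label{eq:inv}
(Y(a,z)b,c)=\big(b,Y(e^{zL(1)}(-z^{-2})^{L(0)}a,z^{-1})c\big).
\end{equation}
The spaces $V_n$ are mutually orthogonal, and $L(n)$ is adjoint to $L(-n)$.

\subsection{Products of invariant subspaces}
A subspace $X$ of $V$ is called \name{invariant} if it is stable under $L(-1)$, $L(0)$ and $L(1)$. Then $X^\perp$ is invariant and $X^{\perp\perp}=X$. For subspaces $X$ and $Z$, put
$$XZ:=\spn\{a_nb\mid a\in X,\ b\in Z,\ n\in\Z\}.$$
This product distributes over arbitrary sums.

\begin{lm}\label{lm:prod}
Let $X$ and $Z$ be invariant subspaces.
\begin{enumerate}
\item $XZ$ is invariant. The product of invariant subspaces is commutative and associative, with unit $\C\vac$.
\item If $X\ne0$, then $VX=V$. If $X\neq0$ and $Z\ne0$, then $XZ\ne0$.
\item $Z\ssq X^\perp$ if and only if $\vac\notin XZ$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Invariance follows from the formulas for $[L(i),Y(a,z)]$ with $i=-1,0,1$, and commutativity then follows from skew-symmetry. For associativity, use the weak associativity
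$$(z_0+z_2)^kY(Y(a,z_0)b,z_2)c=(z_0+z_2)^kY(a,z_0+z_2)Y(b,z_2)c.$$
For any vector space $U$, multiplication by $(z_0+z_2)^k$ is injective on $U((z_2))((z_0))$ and on $U((z_0))((z_2))$. So a subspace contains all $(a_mb)_nc$ if and only if it contains all $a_m(b_nc)$.

(2) The space $VX$ is an ideal containing $X$, so it equals $V$. Hence $V(XZ)=(VX)Z=VZ=V$.

(3) Taking $b=\vac$ in \eqref{eq:inv} shows that $X\perp Z$ if $\vac\perp XZ$, and taking $c=\vac$ gives the converse. Since $V_0=\C\vac$, an invariant subspace is orthogonal to $\vac$ exactly when it does not contain $\vac$.
\end{proof}

\begin{df}
A \name{subalgebra} is an invariant subspace $A$ with $\vac\in A$ and $AA\ssq A$. It is \name{coisotropic} if $A^\perp\ssq A$. An \name{$A$-module} is an invariant subspace $X$ of $V$ with $AX=X$.
\end{df}

Let $X$ be an $A$-module. Then $\vac\notin XX^\perp=AXX^\perp$. By Lemma~\ref{lm:prod}(3), $X^\perp$ is an $A$-module and
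\begin{equation}\label{eq:xx}
XX^\perp\ssq A^\perp.
\end{equation}
Also, $A^\perp$ is the largest $A$-module not containing $\vac$. The rest of the theory rests on the next observation.

\begin{prop}\label{prop:chain}
The modules over a coisotropic subalgebra $A$ are totally ordered by inclusion.
\end{prop}
\begin{proof}
Suppose that $X\not\ssq Z$ and $Z\not\ssq X$. By Lemma~\ref{lm:prod}(3), we have $\vac\in XZ^\perp$ and $\vac\in ZX^\perp$. Then \eqref{eq:xx} gives
$$\vac\in(XZ^\perp)(ZX^\perp)=(XX^\perp)(ZZ^\perp)\ssq A^\perp A^\perp\ssq AA^\perp=A^\perp,$$
which is impossible.
\end{proof}

\subsection{Valuation subalgebras}
Let $A$ be coisotropic. For a homogeneous $v\ne0$, let $X_v$ be the smallest $A$-module containing $v$, and let $X_v^-$ be the union of the $A$-modules not containing $v$. By Proposition~\ref{prop:chain}, $X_v^-$ is the largest proper submodule of $X_v$.

An $A$-module $X$ is called \name{invertible} if $XX^{-1}=A$ for some $A$-module $X^{-1}$. The invertible modules form an abelian group $\Gamma(A)$, which is totally ordered by inclusion.

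\begin{df}
A coisotropic subalgebra $A$ is a \name{valuation subalgebra} if $A^\perp X_v\ne X_v$ for every homogeneous $v\ne0$.
\end{df}

\begin{lm}\label{lm:invertible}
If $A$ is a valuation subalgebra, then each $X_v$ is invertible, and $X_v^{-1}=(X_v^-)^\perp$.
\end{lm}
\begin{proof}
Put $Z=(X_v^-)^\perp$. Since $X_v\not\ssq Z^\perp$, the module $X_vZ$ contains $\vac$, and hence contains $A$. Since $A^\perp X_v\ssq X_v^-=Z^\perp$, we have $\vac\notin A^\perp X_vZ$, and hence $X_vZ\ssq A$.
\end{proof}

We call a subspace $U$ of $V$ \name{nil} if $o(u)$ is nilpotent on $V_n$ for all $u\in U$ and all $n$.

\begin{lm}\label{lm:nil}
If $A$ is coisotropic and $A^\perp$ is nil, then $A$ is a valuation subalgebra.
\end{lm}
\begin{proof}
Suppose that $A^\perp X=X$ for $X=X_v$, and write $X^-=X_v^-$. Choose a homogeneous $w\in X\setminus X^-$ of least weight $n$. Then $L(1)w\in X^-$, so $X=X^-+A\,(\C[L(-1)]w)$. Multiplying by $A^\perp$ and using $[L(-1),u_m]=-mu_{m-1}$, we get
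$$X=X^-+\C[L(-1)]\,\spn\{u_mw\mid u\in A^\perp,\ m\in\Z\}.$$
The vectors of $X$ of weight less than $n$ lie in $X^-$. Comparing the components of weight $n$ gives $w\equiv o(u)w \pmod{X^-}$ for some $u\in A^\perp$. Since $o(u)$ preserves $X^-$, it is not nilpotent on $V_n$.
\end{proof}

\subsection{Maximal coisotropic subalgebras}
Let $R'\subsetneq R$ be invariant subspaces with $RR\ssq R$ and $RR'\ssq R'$. The vertex algebra without vacuum $R/R'$ is called \name{simple} if its product is nonzero and it has no invariant ideals other than $0$ and itself.

\begin{thm}\label{thm:hull}
Let $A\ne V$ be a coisotropic subalgebra such that $V$ is generated by $A$ and finitely many vectors. Then there is a largest proper subalgebra $O$ containing $A$. It is coisotropic and $R:=O^\perp\ne0$. Moreover, one of the following holds.
\begin{enumerate}
\item $RR=R$, the $O$-module $R$ has a largest proper submodule $R'$, and $R/R'$ is simple.
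\item $O$ is a valuation subalgebra, and the ordered group $\Gamma(O)$ is archimedean.
\end{enumerate}
\end{thm}
\begin{proof}
The proper subalgebras containing $A$ are $A$-modules, so they form a chain. Their union $O$ is a subalgebra. It is proper, because no member of the chain contains all of the finitely many generators. We have $0\neq R\ssq A^\perp\ssq O$. In the rest of the proof, modules are taken over $O$.

We first claim that
\begin{equation}\label{eq:xxr}
XX^\perp=R\quad\text{for every module } X\ne0,V.
\end{equation}
By Lemma~\ref{lm:prod}(3), $T=(XX^\perp)^\perp$ is the largest invariant subspace with $TX\ssq X$. So $T$ is a subalgebra containing $O$, and $T\ne V$ because $VX=V$. Thus $T=O$, which proves \eqref{eq:xxr}.

Suppose that $O$ is not a valuation subalgebra, so that $RX=X$ for some $X=X_v$. We may assume that $X\ne V$. Indeed, if $X_v=V$, then $M=(X_v^-)^\perp$ is the smallest nonzero module. It is generated by any of its nonzero homogeneous vectors, and satisfies $RM=M$ and $M\ssq R$, so we can use $M$ in place of $X$.

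Multiplying $RX=X$ by $X^\perp$ gives $RR=R$. Let $R'$ be the union of the modules $Z\ssq R$ with $v\notin ZX$. These form a chain, so $v\notin R'X$ and $R'\ne R$. If $Z\ssq R$ is a module not contained in $R'$, then $v\in ZX$. Hence $ZX=X$, and \eqref{eq:xxr} gives $R=ZR\ssq Z$. So $R'$ is the largest proper submodule of $R$. Finally, let $I$ be invariant with $R'\subsetneq I\ssq R$ and $RI\ssq I$. Then $OI=R$, and so $R=RR=R(OI)=RI\ssq I$. This proves (1).

Suppose now that $O$ is a valuation subalgebra. If $X\in\Gamma(O)$ and $X\supsetneq O$, then $\bigcup_nX^n$ is a subalgebra strictly larger than $O$. Therefore
\begin{equation}\label{eq:arch}
\textstyle\bigcup_{n\ge 1}X^n=V.
\end{equation}
As $V$ is not invertible, no element of $\Gamma(O)$ contains all the $X^n$. This proves (2).
\end{proof}

\section{The structure of quasi-triangular Rota-Baxter operators}\label{sec:class}

In this section, we attach to a quasi-triangular RBO two transversal coisotropic subalgebras. We then show that two transversal valuation subalgebras always come from a grading.

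\subsection{Quasi-triangular operators and decompositions}
We use the following facts from \cite[Section~3.3]{BGLW}. A level preserving RBO of weight $-1$ on a VOA of CFT-type is idempotent. An idempotent linear map is an RBO of weight $-1$ if and only if its image and its kernel are both closed under all products.

\begin{df}[\cite{Liu2}]
A \name{quasi-triangular decomposition} is a decomposition $V=B_+\op H\op B_-$ into invariant subspaces such that $H$ is a subalgebra, $B_\pm B_\pm\ssq B_\pm$, and $B_\pm$ is orthogonal to $A_\pm:=H\op B_\pm$.
\end{df}

\begin{prop}\label{prop:qt}
In a quasi-triangular decomposition, $A_\pm$ are coisotropic subalgebras with $A_\pm^\perp=B_\pm$. Taking the projection onto $B_+$ along $A_-$ gives a bijection from the quasi-triangular decompositions to the quasi-triangular RBOs.
\end{prop}
\begin{proof}
Since the form is nondegenerate, $B_+$ and $B_-$ are dual to each other in each weight, and $A_\pm^\perp=B_\pm$. The space $HB_\pm A_\pm=HB_\pm+HB_\pm B_\pm=HB_\pm$ does not contain $\vac$, because $H\perp B_\pm$. So $HB_\pm\ssq A_\pm^\perp=B_\pm$, and $A_\pm$ are subalgebras. Hence the projection $P$ onto $B_+$ along $A_-$ is an RBO of weight $-1$. So is its adjoint, which is the projection onto $B_-$ along $A_+$.

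Conversely, let $P$ be quasi-triangular. Then $P$ and $P^*$ also commute with $L(1)$, and both kill $\vac$. The spaces $B_+=P(V)$ and $B_-=P^*(V)$ are invariant, are closed under products, and do not contain $\vac$. By Lemma~\ref{lm:prod}(3) they are isotropic, so $P^*P=PP^*=0$. With $H=\ker P\cap\ker P^*$, we obtain a quasi-triangular decomposition.
\end{proof}

\begin{remark}
Let $V$ be unitary, with PCT operator $\theta$. If an RBO $P$ of weight $-1$ is self-adjoint for the Hermitian form, then $P^*=\theta P\theta$. So $P$ is quasi-triangular as soon as it commutes with $L(0)$ and $L(-1)$ and kills $\vac$.
\end{remark}

\subsection{From two valuations to a grading}

\begin{prop}\label{prop:opp}
Let $O_+$ and $O_-$ be valuation subalgebras with $O_+\cap O_-^\perp=0$ and $O_-\cap O_+^\perp=0$. Then $V$ has a grading by a totally ordered abelian group $\Delta$, with all $V^\delta\neq0$, such that
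$$O_+=V^{\ge0},\quad O_+^\perp=V^{>0},\quad O_-=V^{\le0},\quad O_-^\perp=V^{<0}.$$
The group $\Delta$ embeds in $\Gamma(O_+)$ by an order reversing homomorphism.
\end{prop}
\begin{proof}
Denote by $X_v$ and $Z_v$ the modules generated by $v$ over $O_+$ and $O_-$ respectively. By Lemma~\ref{lm:prod}(2), the set
$$\Sigma=\{(X,Z)\in\Gamma(O_+)\times\Gamma(O_-)\mid X\cap Z\ne0\}$$
is closed under products. Let $\Delta$ be the group of those elements of $\Sigma$ whose inverses also lie in $\Sigma$. For $\delta=(X,Z)\in\Delta$, put $V^\delta=X\cap Z$. These subspaces are nonzero and invariant. Writing $\Delta$ additively, we have $V^\delta V^\epsilon\ssq V^{\delta+\epsilon}$.

We show that the $V^\delta$ span $V$. The modules over $O_+$ and over $O_-$ cut out two finite chains of subspaces in $V_n$. Choose a basis $\{v_i\}$ of $V_n$ such that every member of either chain is spanned by a subset of it, and let $\{w_i\}$ be the dual basis of $V_n$. The space $X_{v_i}^-\cap V_n$ is spanned by basis vectors other than $v_i$. So $w_i\in(X_{v_i}^-)^\perp=X_{v_i}^{-1}$ by Lemma~\ref{lm:invertible}, and likewise $w_i\in Z_{v_i}^{-1}$. Hence $\delta=(X_{v_i},Z_{v_i})$ lies in $\Delta$, and $v_i\in V^\delta$.

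A module properly contained in $O_\pm$ lies in $O_\pm^\perp$. So the hypothesis gives, for $(X,Z)\in\Sigma$,
\begin{equation}\label{eq:sigma}
X\subsetneq O_+\ \Longrightarrow\ Z\supsetneq O_-,\qquad\quad Z\subsetneq O_-\ \Longrightarrow\ X\supsetneq O_+.
\end{equation}
Applying this to $\delta\in\Delta$ and to its inverse, we see that $\delta$ is determined by its first component $X$. Order $\Delta$ by declaring $\delta>0$ when $X\subsetneq O_+$. Then $V^\delta\ssq O_+^\perp$ for $\delta>0$, $V^\delta\ssq O_-^\perp$ for $\delta<0$, and $V^0=O_+\cap O_-$.

Suppose that $u_1+\dots+u_r=0$, where $0\ne u_i\in V^{\delta_i}$, $\delta_i=(X_i,Z_i)$ and $\delta_1<\dots<\delta_r$. Then $u_1\in X_2\cap Z_1$. Multiplying $(X_2,Z_1)$ by the inverse of $\delta_1$ gives $(X_2X_1^{-1},O_-)\in\Sigma$, contrary to \eqref{eq:sigma}. Thus $V=\bigoplus V^\delta$. Since $V^{\geq0}\ssq O_+$, $V^{<0}\ssq O_-^\perp$ and $O_+\cap O_-^\perp=0$, both inclusions are equalities. The other two equalities follow in the same way.

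It remains to see that $\om\in V^0$. Let $\om^\delta$ be the component of $\om$ in $V^\delta$, with $\delta\neq0$. As $L(0)$ and $L(1)$ preserve each component of $V$, we have $(\om^\delta)_1=0$ and $L(1)\om^\delta=0$. Skew-symmetry then gives $0=(\om^\delta)_1\om=2\om^\delta$.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $P\ne0$, both $A_\pm$ are proper. Let $O_\pm$ and $R_\pm=O_\pm^\perp\ssq B_\pm$ be given by Theorem~\ref{thm:hull}.

Assume that (b) fails. Then $O_\pm$ are valuation subalgebras with archimedean groups. We claim that $O_+\cap R_-=0$. Otherwise, choose nonzero homogeneous vectors $v\in O_+\cap R_-$ and $w\in R_+$. Let $\hat v$ and $\hat w$ be the invariant subspaces that they generate, and let $Z_v$ and $Z_w$ be the $O_-$-modules that they generate. Since $Z_v\ssq R_-$, we have $Z_v^{-1}\supsetneq O_-$. By \eqref{eq:arch}, $Z_w\ssq Z_v^{-n}$ for some $n$. Hence the nonzero space $\hat v^{\,n+1}\hat w$ lies in $Z_v\ssq R_-$. It also lies in $O_+R_+=R_+$, which contradicts $B_+\cap B_-=0$. Symmetrically, $O_-\cap R_+=0$.

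Proposition~\ref{prop:opp} now gives a grading by an archimedean group $\Delta$. By H\"older's theorem, $\Delta$ is an ordered subgroup of $\R$. It is nonzero since $R_+\ne0$. We have
$$V^{>0}\ssq B_+\ssq A_+\ssq V^{\ge0},\qquad V^{<0}\ssq B_-\ssq A_-\ssq V^{\le0}.$$
It follows that $H\ssq V^0$ and that $V^0=(B_+\cap V^0)\op H\op(B_-\cap V^0)$. The form is nondegenerate on $V^0$. So $V^0$ is a simple self-dual VOA of CFT-type, and the last decomposition is quasi-triangular. This proves (a).

Next assume (a). Then $V^{\ge0}$ is a proper subalgebra containing $A_+$, so $V^{\geq0}\ssq O_+$. Suppose that $O_+$ contains a vector whose lowest component lies in $V^t$ with $t<0$. Proposition~\ref{prop:chain} gives $V^{>t}\ssq O_+$, so $X=O_+\cap V^t\ne0$. From $VX^n=V$ we get $V^{\ge0}X^n=V^{\ge nt}$ for all $n$. Then $O_+=V$, a contradiction. Hence $O_+=V^{\ge0}$ and $R_+=V^{>0}$. Now $R_+$ is the union of the submodules $V^{\ge t}$ with $t>0$. If it has a largest proper submodule, then $R_+=V^{\ge t}$ for some $t>0$. If also $R_+R_+=R_+$, then $R_+\ssq V^{\ge nt}$ for all $n$, and so $R_+=0$, which is false. The same applies to $R_-$, so (b) fails.

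Finally, given a real grading and a quasi-triangular decomposition $V^0=B_+^0\op H\op B_-^0$, the spaces $B_+=V^{>0}\op B_+^0$, $H$ and $B_-=V^{<0}\op B_-^0$ form a quasi-triangular decomposition of $V$.
\end{proof}

\subsection{Operators with nil image}
When $B_\pm$ are nil, neither a finiteness assumption nor a recursion is needed.

\begin{thm}\label{thm:nil}
The quasi-triangular RBOs on $V$ for which $B_+$ and $B_-$ are nil correspond bijectively to the gradings of $V$ by totally ordered abelian groups $\Delta$ with all $V^\delta\ne0$, taken up to isomorphism of ordered groups. The operator attached to a grading is the projection onto $V^{>0}$ along $V^{\le0}$.
\end{thm}
\begin{proof}
For such a grading, $V=V^{>0}\op V^0\op V^{<0}$ is quasi-triangular. The spaces $V^{>0}$ and $V^{<0}$ are nil, because each $V_n$ meets only finitely many $V^\delta$. Conversely, if $B_\pm$ are nil, then $A_\pm$ are valuation subalgebras by Lemma~\ref{lm:nil}. Proposition~\ref{prop:opp} gives a grading with $B_+=V^{>0}$ and $A_-=V^{\leq 0}$.

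For uniqueness, start from any grading as in the statement. Then $V^{\ge\delta}$ and $V^{\le\delta}$ are invertible over $A_+$ and $A_-$, with inverses $V^{\ge-\delta}$ and $V^{\le-\delta}$. So the pair $(V^{\ge\delta},V^{\le\delta})$ belongs to the group built in Proposition~\ref{prop:opp}, and the corresponding component is $V^\delta$.
\end{proof}

Recall that $V$ is \name{strongly rational} if it is in addition rational and $C_2$-cofinite. Such a VOA is finitely generated, so $\Aut(V)$ is an algebraic group \cite{DG}. Han \cite[Theorem~1.1]{Han} proved that $h\mapsto h_0$ is then an isomorphism from $V_1$ onto the Lie algebra of derivations of $V$, which is the Lie algebra of $\Aut(V)$.

\begin{coro}
Let $V$ be strongly rational.
\begin{enumerate}
\item In case {\rm(a)} of Theorem~\ref{thm:A}, the $V^t$ are the eigenspaces of $h_0$ for some $h\in V_1$.
\item The quasi-triangular RBOs with $B_\pm$ nil correspond bijectively to the pairs consisting of a torus in $\Aut(V)$ and a total group order on its character lattice. A nonzero one exists if and only if $V_1\ne0$.
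\end{enumerate}
\end{coro}
\begin{proof}
The map that multiplies $V^t$ by $t$ is a derivation, which gives (1). In (2), the group $\Delta$ of Theorem~\ref{thm:nil} is finitely generated and torsion-free. So it is the character lattice of a torus acting faithfully on $V$. Conversely, the weights of such a torus form a group, by Lemma~\ref{lm:prod}(2) and the nondegeneracy of the form, so all of its characters occur. If $V_1=0$, then $\Aut(V)$ is finite. If $V_1\neq0$, then the form $\Tr_{V_n}(u_0v_0)$ on $V_1$ is nondegenerate for some $n$ \cite[Section~3]{DG}. Hence some $u_0$ is not nilpotent on $V_n$, and $\Aut(V)$ contains a nontrivial torus.
\end{proof}

In weight zero there is no analog of these operators. This differs from the case of Lie algebras, where $x\mapsto(e,x)e$ is an RBO of weight zero on $sl_2$ with a nil image.

\begin{prop}\label{prop:zero}
A level preserving RBO $P$ of weight $0$ on $V$ with a nil image is zero.
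\end{prop}
\begin{proof}
Put $U=P(V_n)$ and $K=\ker P\cap V_n$. For $w\in V$, equation \eqref{eq:rb} gives
$$P\,o(w)\,P=o(Pw)\,P-P\,o(Pw)\quad\text{on }V_n.$$
So $o(Pw)$ preserves $U$ and $K$. Since $P$ identifies $V_n/K$ with $U$, we obtain
$$\Tr_{V_n}\big(P\,o(w)\big)=\Tr_U\big(P\,o(w)\big)=\Tr_U\,o(Pw)-\Tr_{V_n/K}\,o(Pw)=0.$$
As $V$ is simple, the operators $o(w)$ on $V_n$ form an algebra that acts irreducibly \cite{DLM}. They therefore exhaust $\End(V_n)$, and $P=0$ on $V_n$.
\end{proof}

\section{Quasi-shuffle vertex operator algebras}\label{sec:qs}

In this section, we prove Theorem~\ref{thm:B}. We first build a simple VOA $Q(W)$ on the tensor algebra of $W_{>0}=\bigoplus_{n>0}W_n$, and then define an integration on $Q(W)\ot W\ot Q(W)$. Here $W\neq\C\vac$ is a simple self-dual VOA of CFT-type with central charge $c$.

\subsection{The vertex operator algebra $Q(W)$}
Write the pure tensors in $T(W)=\bigoplus_{k\ge0}W^{\ot k}$ as words $[a]=[a_1,\dots,a_k]$. In this section, a subscript on a letter denotes its position. A \name{$(k,l)$-quasi-shuffle} is a pair of strictly increasing maps $f:\{1,\dots,k\}\to\{1,\dots,m\}$ and $g:\{1,\dots,l\}\to\{1,\dots,m\}$, for some $m$, whose images cover $\{1,\dots,m\}$. For words of lengths $k$ and $l$, define
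\begin{equation}\label{eq:qs}
Y([a],z)[b]=\sum_{(f,g)}[d_1,\dots,d_m],\qquad d_i=Y(a_{f^{-1}(i)},z)\,b_{g^{-1}(i)},
\end{equation}
where a missing letter is read as $\vac$. The sum is finite and lies in $T(W)((z))$.

\begin{lm}\label{lm:qs}
With the empty word as its vacuum, $T(W)$ is a vertex algebra. The span $I$ of the elements $[a,\vac,a']+[a,a']$, where $a$ and $a'$ are arbitrary words, is an ideal.
\end{lm}
\begin{proof}
Define $\iota_n:T(W)\to W^{\ot n}$ by placing the letters of a word, in their given order, in all possible ways among the $n$ factors, filling the other factors with $\vac$, and summing. By \eqref{eq:qs}, $\iota_n$ preserves the vacuum and the vertex operators. If the shortest nonzero component of $x\in T(W)$ has length $n$, then $\iota_n(x)$ is that component. So the $\iota_n$ are jointly injective, and the axioms of a vertex algebra pass from the $W^{\ot n}$ to $T(W)$.

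Now consider $Y([a,\vac,a'],z)[b]$. Group its terms according to the term $[d]$ of $Y([a,a'],z)[b]$ obtained by forgetting the letter $\vac$. Suppose that $r$ letters of $[d]$ come after all letters of $a$ and before all letters of $a'$. The letter $\vac$ either stands in one of $r+1$ gaps, contributing $-[d]$ modulo $I$, or is merged with one of these $r$ letters, contributing $[d]$. The total is $-[d]$, so $Y(I,z)[b]\ssq I((z))$. The same count applies when the letter $\vac$ occurs in the second argument.
\end{proof}

\begin{thm}\label{thm:Q}
The quotient $Q(W):=T(W)/I$ is a simple self-dual VOA of CFT-type with central charge $-c$. Its underlying space is $T(W_{>0})$.
\end{thm}
\begin{proof}
For the concatenation product, $I$ is the ideal generated by the sum of $[\vac]$ and the empty word. So $T(W)/I\cong T(W_{>0})$. In $Y([\om],z)[b]$, the terms where $\om$ is not merged are regular in $z$. Hence, for $n\ge-1$, the mode $L(n)$ of $[\om]$ acts on a word as the sum of the actions of $L(n)$ on its letters. In particular, $L(-1)$ is the translation operator, $L(0)$ is the total weight, $L(1)[\om]=0$ and $L(2)[\om]=\frac c2[\vac]=-\frac c2\vac$. Thus $[\om]$ is a conformal vector of central charge $-c$. As all letters have positive weight, $Q(W)$ is of CFT-type with finite-dimensional weight spaces. Moreover $Q(W)_1=W_1$ is killed by $L(1)$, so $Q(W)$ has an invariant form \cite{Li}.

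By \eqref{eq:inv}, $([a],[b])$ is the vacuum coefficient of $Y(e^{zL(1)}(-z^{-2})^{L(0)}[a],z^{-1})[b]$. Let all letters lie in $W_{>0}$, which is an invariant subspace. A term of \eqref{eq:qs} can then have a vacuum component only if every letter is merged. A word consisting of $k$ letters $\vac$ equals $(-1)^k\vac$. Therefore
$$([a_1,\dots,a_k],[b_1,\dots,b_l])=\delta_{k,l}(-1)^k\prod_{i=1}^k(a_i,b_i).$$
This form is nondegenerate. A proper ideal does not contain $\vac$, so it lies in the radical of the form, and is zero.
\end{proof}

\subsection{Integration against the Euler characteristic}
Put $V=Q(W)\ot W\ot Q(W)$. This is a simple self-dual VOA of CFT-type with central charge $-c$. We describe it in terms of functions on the line.

Points $p_1<\dots<p_k$ divide $\R$ into $2k+1$ cells, namely the points $p_i$ and the intervals $(p_i,p_{i+1})$, where $p_0=-\infty$ and $p_{k+1}=\infty$. Let $\CC_k$ be the algebra of functions that are constant on each cell. For a word $[a]$ of length $k$ in $W$, define $[a]\ot\phi\in V$, linearly in $\phi\in\CC_k$, by
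\begin{align*}
[a]\ot1_{(p_i,p_{i+1})}&=[a_1,\dots,a_i]\ot\vac\ot[a_{i+1},\dots,a_k],\\
[a]\ot1_{\{p_i\}}&=[a_1,\dots,a_{i-1}]\ot a_i\ot[a_{i+1},\dots,a_k].
\end{align*}
Then $V=\bigoplus_{k\ge0}W_{>0}^{\ot k}\ot\CC_k$, and $L(-1),L(0),L(1)$ act only on the letters. Checking on indicator functions, we find
\begin{equation}\label{eq:cell}
Y([a]\ot\phi,z)([b]\ot\psi)=\sum_{(f,g)}[d_1,\dots,d_m]\ot\phi^f\psi^g.
\end{equation}
Here the $d_i$ are as in \eqref{eq:qs}, and $\phi^f\in\CC_m$ is the function $\phi$ with its $i$-th point placed at $p_{f(i)}$.

The letters $d_i$ may have vacuum components, which are removed as follows. If the $j$-th letter of a word is $\vac$, delete this letter together with the point $p_j$. Replace $1_{\{p_j\}}$ by $1_{(p_{j-1},p_{j+1})}$, the indicators of the two adjacent intervals by $-1_{(p_{j-1},p_{j+1})}$, and the indicator of every other cell by its negative. In terms of $\theta_i=1_{[p_i,\infty)}$, with the points keeping their old labels, this rule gives
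\begin{equation}\label{eq:remove}
1\mapsto-1,\qquad\theta_i\mapsto-\theta_i\quad(i\ne j),\qquad\theta_j\mapsto-\theta_{j+1},
\end{equation}
where $\theta_{j+1}=0$ if $p_j$ is the last point.

Let $\CC_k^+$ be the span of the $\theta_i$, and $\CC_k^-$ the span of the $1_{(-\infty,p_i]}$. Then $\C1\op\CC_k^+$ and $\C1\op\CC_k^-$ consist of the right continuous and the left continuous functions respectively, and $\CC_k=\CC_k^+\op\C1\op\CC_k^-$. Define
$$B_\pm=\bigoplus_kW_{>0}^{\ot k}\ot\CC_k^\pm,\qquad H=\bigoplus_kW_{>0}^{\ot k}\ot\C1.$$

\begin{prop}\label{prop:euler}
The decomposition $V=B_+\op H\op B_-$ is quasi-triangular, and $\om\in H$. The corresponding RBO is
$$P([a]\ot\phi)=[a]\ot\Big(x\mapsto\int_{y\le x}\phi(y)\,d\chi(y)\Big),$$
where $\chi$ gives measure $1$ to a point and $-1$ to an open interval.
\end{prop}
\begin{proof}
We have $\theta_i^f=\theta_{f(i)}$ and $\theta_i\theta_j=\theta_{\max(i,j)}$. So \eqref{eq:cell} and \eqref{eq:remove} show that $HH\ssq H$ and $(H\op B_+)B_+\ssq B_+$. Since $\vac\notin B_+$, Lemma~\ref{lm:prod}(3) gives $B_+\perp H\op B_+$. The same holds for $B_-$, by reversing the line. The conformal vector of $V$ is $[\om]\ot1$, which lies in $H$. Finally, $\chi((-\infty,x])=0$ and $\chi([p,x])=1$ for $p\le x$. Hence the integral fixes $\CC_k^+$ and kills $\C1\op\CC_k^-$.
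\end{proof}

\begin{lm}\label{lm:tf}
If $0\neq u\in A_+$ and $v\in V\setminus A_+$, then $u_{-1}v\notin A_+$.
\end{lm}
\begin{proof}
The space $A_+$ is graded by the length of words. After subtracting an element of $A_+$ from $v$, we may assume that its longest component $v'$ is not in $A_+$. Let $u'$ be the longest component of $u$, and let $k$ and $l$ be the lengths of $u'$ and $v'$. The component $w$ of $u_{-1}v$ of length $k+l$ is obtained by applying \eqref{eq:cell} to $u'$ and $v'$, keeping the terms without merged letters, and setting $z=0$. It suffices to show that $w\notin A_+$.

Let $S=T(W_{>0})\ot T(W_{>0})$, with the shuffle product on both factors. The shuffle algebra is a polynomial ring \cite{Ra}, so $S$ is a domain. Define $E:V\to S$ and $J:V\to S\ot W_{>0}$ by
\begin{align*}
E([a]\ot\phi)&=\sum_i\phi|_{(p_i,p_{i+1})}\,[a_1,\dots,a_i]\ot[a_{i+1},\dots],\\
J([a]\ot\phi)&=\sum_i\big(\phi(p_i)-\phi|_{(p_i,p_{i+1})}\big)\,[a_1,\dots,a_{i-1}]\ot[a_{i+1},\dots]\ot a_i.
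\end{align*}
Then $\ker J=A_+$. Also $E$ is injective on $A_+$, since a right continuous function is determined by its values on the intervals. Consider a term of $w$, with $\phi$ right continuous. The function $\phi^f\psi^g$ is right continuous at the points that come from $\phi$. At a point that comes from $\psi$, its jump is the jump of $\psi$ times the value of $\phi$ on the surrounding interval. Hence $J(w)=E(u')J(v')$. This is nonzero because $S\ot W_{>0}$ is a free $S$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X\neq V$ be an $A_+$-module containing $A_+$. Then $0\ne X^\perp\ssq B_+$, and $X^\perp X\ssq B_+$ by \eqref{eq:xx}. Lemma~\ref{lm:tf} forces $X=A_+$. Since $\om\in A_+$, it follows that $V$ is generated by $A_+$ and any one vector outside it, and that $O_+=A_+$. Dually, $R_+=B_+$ has no nonzero proper $A_+$-submodule. In particular, $B_+B_+=B_+$. If $I'$ is a nonzero invariant ideal of $B_+$, then $B_+I'$ is a nonzero $A_+$-submodule contained in $I'$, so $I'=B_+$. Thus $B_+$ is simple, and so is $B_-$ by symmetry. Therefore $P$ is of finite type and is in case (b) of Theorem~\ref{thm:A}.

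Since $\om\in H$, the Virasoro algebra preserves $B_\pm$ and $H$, and so commutes with $P$. The group $\Aut(W)$ acts on the letters, and also commutes with $P$. Finally, $V_1$ is the sum of three copies of $W_1$.
\end{proof}

\begin{remark}
If $w(q)=\sum_n\dim W_n\,q^n$, then the graded dimension of $Q(W)$ is $1/(2-w(q))$. So these VOAs have exponential growth, and in particular they are not $C_2$-cofinite.
\end{remark}

\section{Rota-Baxter operators on the moonshine module}\label{sec:moon}

In this section, we prove Theorem~\ref{thm:C} by showing that the Griess algebra is not the direct sum of a nonzero isotropic subalgebra and another subalgebra.

\subsection{A self-adjoint operator attached to the Griess algebra}
Let $G=V_2^\natural$, with the product $ab=a_1b$ and the form $(a|b)\vac=a_3b$. It has dimension $d=196884$, it generates $V^\natural$, and it has a positive definite real form \cite{FLM}. We have $\om a=2a$ and $(\om|\om)=12$. Write $\rho_a$ for multiplication by $a$, and $(a|b|c)=(ab|c)$. Norton's trace formulas \cite{No,Ma} state that
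\begin{align*}
\Tr\,\rho_a\rho_b={}&4620(a|b)+5084(a|\om)(b|\om),\\
\Tr\,\rho_a\rho_b\rho_c={}&900(a|b|c)+620\,\mathrm{Sym}\,(a|b)(c|\om)+744(a|\om)(b|\om)(c|\om),\\
\Tr\,\rho_a\rho_b\rho_c\rho_e={}&166(ab|ce)-116(ac|be)+166(ae|bc)+114\,\mathrm{Sym}\,(a|b|c)(e|\om)\\
&+52\,\mathrm{Sym}\,(a|b)(c|e)+80\,\mathrm{Sym}\,(a|b)(c|\om)(e|\om)+104(a|\om)(b|\om)(c|\om)(e|\om),
\end{align*}
where Sym is the sum of the distinct terms obtained by permuting the arguments.

Let $\{x_i\}$ be an orthonormal basis of the real form. Identify $\End(G)$ with $G\ot G$ by the bilinear form, and give it the Hilbert-Schmidt inner product $\langle\cdot,\cdot\rangle$. The operator
$$\Phi(X)=\sum_i\rho_{x_i}X\rho_{x_i}$$
on $\End(G)$ is self-adjoint, and it commutes with transposition.

\begin{lm}\label{lm:spec}
The largest eigenvalue of $\Phi$ is simple and lies between $4624$ and $4625$. It has an eigenvector $\varphi=\Id+\kappa\,\om\ot\om$ with $0<\kappa<1.1$ and $d<\|\varphi\|^2<197085$. All other eigenvalues lie in $[-5,903]$, and those on antisymmetric tensors are at most $282$.
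\end{lm}
\begin{proof}
The bilinear pairing of $a\ot b$ with $\Phi(c\ot e)$ is $(ac|be)$, and its pairing with $\Phi^2(c\ot e)$ is $\Tr\,\rho_a\rho_c\rho_e\rho_b$. So the third formula gives $\Phi^2=282\,\Phi$ on antisymmetric tensors. Put $\sigma_a=a\ot\om+\om\ot a$. On the symmetric tensors orthogonal to all $\rho_a$ and $\sigma_a$, the same formula gives $\Phi^2=50\,\Phi+104$, with roots $52$ and $-2$. For $(a|\om)=0$, we have
$$\Phi(\rho_a)=900\rho_a+620\sigma_a,\qquad\Phi(\sigma_a)=4\rho_a,$$
which gives the roots of $t^2-900t-2480$. These lie in $[-3,903]$. Finally,
$$\Phi(\Id)=4620\,\Id+5084\,\om\ot\om,\qquad\Phi(\om\ot\om)=4\,\Id,$$
which gives the roots $4624.39\ldots$ and $-4.39\ldots$ of $t^2-4620t-20336$. For the larger root $t$, we have $\kappa=5084/t$ and $\|\varphi\|^2=d+24\kappa+144\kappa^2$.
\end{proof}

\subsection{Subalgebras of the Griess algebra}
For Hermitian projections $p,q,r$ on $G$, let $\tau(p,q,r)=\sum|(u|v|w)|^2$, where $u,v,w$ run over Hermitian orthonormal bases of their images. This function is symmetric, nonnegative, additive over orthogonal sums in each argument, and invariant under simultaneous complex conjugation. Moreover,
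$$\tau(p,q,\Id)=\langle\Phi(p),\bar q\rangle.$$
If $p$ projects onto $U$, then $\Id-\bar p$ projects onto the orthogonal complement of $U$ for the bilinear form. So $U$ is a subalgebra of $G$ if and only if $\tau(p,p,\Id-\bar p)=0$.

\begin{lm}\label{lm:iso}
An isotropic subalgebra of $G$ has dimension at most $18136$.
\end{lm}
\begin{proof}
Let $p$ be the Hermitian projection onto it, of rank $m\ge1$. Isotropy means that $p\bar p=0$. Put $\alpha=\tau(p,p,\Id)=\tau(p,p,\bar p)$ and $\beta=\tau(p,\bar p,\Id)$. Then
$$\beta\ge\tau(p,\bar p,p)+\tau(p,\bar p,\bar p)=2\alpha.$$
The tensor $s=p-\bar p$ is antisymmetric, and both $s$ and $s'=p+\bar p$ have squared norm $2m$. By Lemma~\ref{lm:spec},
$$\langle\Phi s',s'\rangle=2(\beta+\alpha)\le6(\beta-\alpha)=3\langle\Phi s,s\rangle\le846\cdot2m.$$
On the other hand, $\langle s',\varphi\rangle\ge2m$, so that
$$\langle\Phi s',s'\rangle\ge4624\,(2m)^2/197085-5\cdot2m.$$
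Together these give $2m\le851\cdot197085/4624<36272$.
\end{proof}

\begin{lm}\label{lm:codim}
A proper subalgebra of $G$ has codimension greater than $18136$.
\end{lm}
\begin{proof}
Suppose that the codimension $m$ satisfies $1\le m\le18136$. Let $\Id-\bar q$ be the Hermitian projection onto the subalgebra, so that $q$ has rank $m$. Expanding $\tau(\Id-\bar q,\Id-\bar q,q)=0$ gives
$$4620m\le\langle\Phi(\Id),q\rangle=\tau(\Id,\Id,q)\le2\tau(q,\bar q,\Id)=2\langle\Phi q,q\rangle.$$
But $0\le\langle q,\varphi\rangle\le m+14$, and so Lemma~\ref{lm:spec} gives
$$\langle\Phi q,q\rangle\le903m+3722\,(m+14)^2/d<1300m.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $P$ be homogeneous of degree $N$. If $N\ne0$, then the term $\la P(a_{-1}\vac)$ in \eqref{eq:rb} has a different weight from the other terms, and so $P=0$. If $N=0$, then $-P/\la$ is idempotent. Its image and kernel give a decomposition $V^\natural=A\op B$ into graded subspaces closed under all products, labelled so that $\vac\in A$ and $B_0=0$. Then $G=A_2\op B_2$ is a sum of two subalgebras. The subalgebra $B_2$ is isotropic, because $a_3b\in B_0$ for $a,b\in B_2$. By Lemmas~\ref{lm:iso} and~\ref{lm:codim}, $A_2=G$. Since $G$ generates $V^\natural$, we get $B=0$. Thus $-P/\la$ is $0$ or $\Id$.
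\end{proof}

\end{document}
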